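\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,dsfont}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem{chunk}[equation]{}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
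\newcommand{\ev}{\mathrm{ev}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loct}{\operatorname{Loc}_\otimes}

\title{Torsion rigidity and Grothendieck duality via descent of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G80, 18F99, 55P60}

\begin{document}

\begin{abstract}
Peirce and Williamson proved that a proxy-small geometric functor detects the rigid objects of its torsion category, and that it satisfies Grothendieck duality on every object whose image is rigid. We give short proofs of both theorems in full generality. The first is reduced to showing that a certain functor preserves coproducts, which removes the coherence calculations from the original argument. The second then follows from the Yoneda lemma. The same proofs work under a hypothesis strictly weaker than proxy-smallness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
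\tableofcontents

\section{Introduction}

Finiteness of an object can often be tested after passing to a residue field. For instance, a derived complete complex over a Noetherian local ring is rigid among complete complexes exactly when its derived fibre has finite dimensional homology~\cite{BIKP}, and a $K(n)$-local spectrum is rigid exactly when its Morava $K$-theory is finite dimensional~\cite[Theorem 8.6]{HS}. Peirce--Williamson~\cite{PW} found a general form of this principle in tensor-triangular geometry and deduced from it a Grothendieck duality theorem. The purpose of this paper is to simplify the proofs of these two results.

\subsection*{The context}
Let $f^*\colon\C\to\D$ be a geometric functor between rigidly-compactly generated tensor-triangulated categories, with adjoints $f^*\dashv f_*\dashv f^!$, and put $\omega_f=f^!\1_\C$. Balmer--Dell'Ambrogio--Sanders~\cite{BDS} showed that the Grothendieck duality formula $\omega_f\otimes f^*\simeq f^!$ holds on all of $\C$ precisely when $f_*$ preserves compact objects. For the residue map of a Noetherian local ring, this forces the ring to be regular.

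Building on Dwyer--Greenlees--Iyengar~\cite{DGI}, Peirce--Williamson ask only that $f^*$ be \emph{proxy-small}. This means that there is a set $\W$ of compact objects, called a \emph{witness}, with
\[
\W\subseteq\thick_\otimes(f_*\1_\D)\quad\text{and}\quad f_*\1_\D\in\Loct(\W).
\]
The residue map of every Noetherian local ring has this property, with a Koszul complex as witness. We write $\Gamma$ and $\Lambda$ for the torsion and completion functors determined by $\W$, or equivalently by $f_*\1_\D$.

\subsection*{Summary of main results}
The first theorem is \cite[Theorem A]{PW}. We add a fifth condition, through which our proof passes.

\begin{thmx}[Theorem~\ref{thm:rigid}]\label{thmx:A}
For a proxy-small geometric functor $f^*\colon\C\to\D$ with witness $\W$ and an object $M\in\C$, these conditions are equivalent:
\begin{enumerate}
\item $f^*$ inverts $\rho_{M,N}\colon DM\otimes N\to\iHom(M,N)$ for every $N\in\C$;
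\item $\Gamma M$ is rigid in $\Gamma\C$;
\item $\Lambda M$ is rigid in $\Lambda\C$;
\item $f^*M$ is rigid in $\D$;
\item $M\otimes DW$ is compact in $\C$ for every $W\in\W$.
\end{enumerate}
\end{thmx}

The second is \cite[Theorem B]{PW}.

\begin{thmx}[Theorem~\ref{thm:duality}]\label{thmx:B}
Suppose that $f^*\colon\C\to\D$ is a proxy-small geometric functor and that $f^*M$ is rigid. Then $f^!X\otimes f^*M\simeq f^!(X\otimes M)$, naturally in $X\in\C$ and in $M$. In particular, $\omega_f\otimes f^*M\simeq f^!M$.
\end{thmx}

In Section~\ref{sec:applications} we also recover the description of invertible torsion objects in \cite[Theorem 5.8]{PW}, and we weaken the hypothesis of all three results.

\subsection*{What is simplified}
The substance of Theorem~\ref{thmx:A} is the implication (4) $\Rightarrow$ (1). Any proof must carry some property from $f_*\1_\D$ to the witnesses. In \cite{PW} the property of an object $Z$ is that the canonical map
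\[
\iHom(M,Z)\otimes N\to\iHom(M,Z\otimes N)
\]
is invertible for all $N$. To verify this for $Z=f_*\1_\D$, one has to match the map with its counterpart in $\D$ across the projection formula and the internal adjunction. That is the purpose of the coherence results in \cite[\S4.1]{PW}.

We use instead the property that $\Hom(M,Z\otimes-)$ preserves coproducts. It is unchanged when the functor is replaced by \emph{any} naturally isomorphic one, so there are no maps to match. For $Z=f_*\1_\D$ the functor is $\Hom(f^*M,f^*(-))$, and for $Z=W\in\W$ it is $\Hom(M\otimes DW,-)$. This gives (4) $\Rightarrow$ (5). From (5) one obtains (1) by checking on compact objects $N$.

For Theorem~\ref{thmx:B}, the proof in \cite{PW} first shows that $M$ is reflexive up to $f^*$-isomorphism, that $f^*$ commutes with $\iHom(M,-)$, and that $f^*$ and $f^!$ invert the same maps. It then combines these in a further diagram. We observe that $f_*$ takes values in $\Gamma\C$, where $\Gamma M$ has a dual, so that both sides of the formula represent the same functor.

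No result of \cite{PW} is used. In particular we need neither its coherence lemmas nor its theory of relative proxy-smallness and base change. Our inputs are the standard facts listed in Section~\ref{sec:background}.

\subsection*{Relation to earlier work}
The individual arguments are known in other settings, and our contribution is to see that together they suffice. Lemma~\ref{lem:descent} adapts Mathew's proof that descendable algebras detect compactness \cite[\S3]{Mathew}; see also \cite[Proposition 7.16]{BCHNPS}. We stop the thick subcategory argument at a witness rather than at the unit. The step (5) $\Rightarrow$ (1) is the usual proof that an object is rigid if its internal hom functor preserves coproducts, as in \cite[Theorem 2.1.3]{HPS}, \cite[Proposition 2.2]{BIKP} and \cite[Proposition 2.2]{MS}. A condition like (5) already appears in \cite[Theorem 8.6]{HS}. The chain of adjunctions proving Theorem~\ref{thmx:B} is the one Fausk--Hu--May use for rigid $M$ \cite[Proposition 3.9]{FHM}, following Neeman~\cite{Neeman}; we run it in the torsion category. Finally, the formal implications (1) $\Leftrightarrow$ (2) $\Leftrightarrow$ (3) $\Rightarrow$ (4) are proved essentially as in \cite{PW}.

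\section{Tensor-triangular preliminaries}\label{sec:background}

This section fixes notation and states the results that we quote.

\begin{chunk}
By a tt-category we mean a triangulated category with a compatible closed symmetric monoidal structure \cite[\S A.2]{HPS}. Its internal hom is $\iHom$, and $D=\iHom(-,\1)$. The map
\[
\rho_{M,N}\colon DM\otimes N\to\iHom(M,N)
\]
is adjoint to $\ev_M\otimes N$, where $\ev_M\colon M\otimes DM\to\1$ is evaluation. An object $M$ is \emph{rigid} if $\rho_{M,N}$ is invertible for every $N$.

Throughout, $\C$ and $\D$ are \emph{rigidly-compactly generated} tt-categories: they are compactly generated, and their compact objects are exactly their rigid objects. We write $\C^c$ for the compact objects, $\thick_\otimes(X)$ for $\thick(X\otimes\C^c)$, and $\Loct(-)$ for the localising $\otimes$-ideal generated by a set of objects.
\end{chunk}

\begin{chunk}\label{rigid}
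The following hold in all closed symmetric monoidal categories; see \cite[\S III.1]{LMS} or \cite[\S1]{FHM}.
\begin{enumerate}[label=(\alph*)]
\item If $N$ is rigid, then $\rho_{M,N}$ is invertible for every $M$.
\item If $M$ is rigid, then $\Hom(X\otimes DM,Y)\simeq\Hom(X,Y\otimes M)$ and $\iHom(DM,Y)\simeq M\otimes Y$, naturally in all variables.
\item If $F$ is strong symmetric monoidal and $M$ is rigid, then $FM$ is rigid. There is a natural isomorphism $F(DM)\simeq D(FM)$, and it identifies $F(\ev_M)$ with $\ev_{FM}$.
\end{enumerate}
\end{chunk}

\begin{chunk}
A \emph{geometric functor} $f^*\colon\C\to\D$ is an exact, strong symmetric monoidal functor which preserves coproducts. By \cite[Corollary 2.14 and Proposition 2.15]{BDS}, there are adjunctions $f^*\dashv f_*\dashv f^!$ and a natural isomorphism
\begin{equation}\label{projection}
f_*Y\otimes X\simeq f_*(Y\otimes f^*X)\qquad(X\in\C,\ Y\in\D),
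\end{equation}
called the projection formula.
\end{chunk}

\begin{chunk}\label{torsion}
Let $\W$ be a set of compact objects of $\C$, and call the objects of $\Gamma\C\coloneqq\Loct(\W)$ \emph{torsion}. We use the following from \cite[\S3.3]{HPS}; see also \cite[\S2]{BS}.
\begin{enumerate}[label=(\alph*)]
\item The inclusion $\Gamma\C\hookrightarrow\C$ has a right adjoint $\Gamma$. There is a natural isomorphism $\Gamma X\simeq\Gamma\1\otimes X$, under which the counit at $X$ is $\epsilon\otimes X$ for the counit $\epsilon\colon\Gamma\1\to\1$. The category $\Gamma\C$ is symmetric monoidal under $\otimes$ with unit $\Gamma\1$, and $\Gamma\colon\C\to\Gamma\C$ is strong symmetric monoidal.
\item Let $\Lambda=\iHom(\Gamma\1,-)$, and give its essential image $\Lambda\C$ the tensor product $\Lambda(-\otimes-)$. Then $\Lambda\Gamma\simeq\Lambda$, and $\Lambda\colon\Gamma\C\to\Lambda\C$ is a symmetric monoidal equivalence.
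\end{enumerate}
\end{chunk}

\begin{chunk}\label{closed}
The functor $\Gamma$ also preserves internal homs. Indeed, for torsion $T$ the object $T\otimes M\simeq T\otimes\Gamma M$ is torsion, so
\[
\Hom(T,\Gamma\iHom(M,N))\simeq\Hom(T\otimes M,N)\simeq\Hom(T\otimes\Gamma M,\Gamma N).
\]
Thus $\Gamma\iHom(M,N)$ is the internal hom from $\Gamma M$ to $\Gamma N$ in $\Gamma\C$, and its evaluation map is $\Gamma$ of the evaluation map in $\C$. Since $\rho$ is determined by the evaluation maps, $\Gamma(\rho_{M,N})$ is the map $\rho_{\Gamma M,\Gamma N}$ of $\Gamma\C$; compare \cite[(1.8)]{FHM}.
\end{chunk}

\section{Proxy-smallness and compactness}

In this section we prove the two lemmas on which everything rests. The first compares $f^*$ with $\Gamma$, and the second descends compactness along $f^*$.

\begin{defn}[{\cite[Definition 3.15]{PW}}]
Let $f^*\colon\C\to\D$ be a geometric functor and set $A=f_*\1_\D$. Then $f^*$ is \emph{proxy-small}, with \emph{witness} a set $\W\subseteq\C^c$, if $\W\subseteq\thick_\otimes(A)$ and $A\in\Loct(\W)$.
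\end{defn}

\begin{nota}\label{nota}
From now on we fix a proxy-small geometric functor $f^*$ with witness $\W$, and take $\Gamma$ and $\Lambda$ as in (\ref{torsion}). Thus $\Gamma\C=\Loct(\W)=\Loct(A)$. By \eqref{projection} we have $A\otimes-\simeq f_*f^*$.
\end{nota}

The first lemma is the elementary part of \cite[Propositions 3.13 and 3.19]{PW}, which we prove directly.

\begin{lem}\label{lem:isos}
For a map $g$ in $\C$,
\[
f^*g\text{ is invertible}\iff\Gamma g\text{ is invertible}\iff W\otimes g\text{ is invertible for all }W\in\W.
\]
Consequently $f^*\Gamma\simeq f^*$, the restriction $f^*\colon\Gamma\C\to\D$ is strong symmetric monoidal, and $f_*Y$ is torsion for every $Y\in\D$.
\end{lem}

\begin{proof}
Let $Z$ be the cone of $g$. The objects $T$ with $T\otimes Z\simeq0$ form a localising $\otimes$-ideal, and each of $\{A\}$, $\{\Gamma\1\}$ and $\W$ generates the localising $\otimes$-ideal $\Gamma\C$. So if one of these three sets annihilates $Z$, all of them do. Moreover $A\otimes Z\simeq f_*f^*Z$ vanishes if and only if $f^*Z$ does, because $\Hom(Z,f_*f^*Z)\simeq\Hom(f^*Z,f^*Z)$. This proves the equivalences.

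Since $\Gamma$ inverts $\epsilon\colon\Gamma\1\to\1$, so does $f^*$. Hence $f^*\Gamma\simeq f^*$, and $f^*$ preserves the unit of $\Gamma\C$ as well as its tensor product. Finally, $f_*Y\otimes\Gamma\1\simeq f_*(Y\otimes f^*\Gamma\1)\simeq f_*Y$ by \eqref{projection}.
\end{proof}

\begin{lem}\label{lem:descent}
If $f^*M$ is compact, then $M\otimes DW$ is compact for every $W\in\W$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the class of $Z\in\C$ for which the functor $\Hom(M,Z\otimes-)$ preserves coproducts. It is closed under tensoring with any object of $\C$, and in particular under shifts. It is thick by the five lemma, since for each family $(N_i)$ the comparison map
\[
\textstyle\bigoplus_i\Hom(M,Z\otimes N_i)\to\Hom(M,Z\otimes\bigoplus_iN_i)
\]
is a natural transformation between homological functors of $Z$. It contains $A$, because
\[
\Hom(M,A\otimes-)\simeq\Hom(M,f_*f^*(-))\simeq\Hom(f^*M,f^*(-)),
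\]
where $f^*$ preserves coproducts and $f^*M$ is compact. Therefore $\W\subseteq\mathcal S$. For $W\in\W$, this says that $\Hom(M\otimes DW,-)\simeq\Hom(M,W\otimes-)$ preserves coproducts.
\end{proof}

\section{Rigid torsion objects and Grothendieck duality}

We now prove the two main theorems, keeping Notation~\ref{nota}.

\begin{thm}[{cf.\ \cite[Theorem 4.14]{PW}}]\label{thm:rigid}
For $M\in\C$, these conditions are equivalent:
\begin{enumerate}
\item $f^*(\rho_{M,N})$ is invertible for every $N\in\C$;
\item $\Gamma M$ is rigid in $\Gamma\C$;
\item $\Lambda M$ is rigid in $\Lambda\C$;
\item $f^*M$ is rigid in $\D$;
\item $M\otimes DW$ is compact in $\C$ for every $W\in\W$.
\end{enumerate}
They hold whenever $\Gamma M\in\thick(\Gamma(\C^c))$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). By Lemma~\ref{lem:isos} and (\ref{closed}), each $\rho_{\Gamma M,\Gamma N}=\Gamma(\rho_{M,N})$ is invertible, and every torsion object is isomorphic to some $\Gamma N$.

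(2) $\Leftrightarrow$ (3). The monoidal equivalence of (\ref{torsion})(b) takes $\Gamma M$ to $\Lambda M$.

(2) $\Rightarrow$ (4). The strong symmetric monoidal functor $f^*\colon\Gamma\C\to\D$ of Lemma~\ref{lem:isos} takes $\Gamma M$ to $f^*M$.

(4) $\Rightarrow$ (5). Rigid objects of $\D$ are compact, so this is Lemma~\ref{lem:descent}.

(5) $\Rightarrow$ (1). Let $W\in\W$. The object $M\otimes DW$ is compact and hence rigid, so the functor
\[
W\otimes\iHom(M,-)\simeq\iHom(M\otimes DW,-)\simeq D(M\otimes DW)\otimes-
\]
preserves coproducts. Thus $W\otimes\rho_{M,-}$ is a natural transformation between exact functors which preserve coproducts. It is invertible on $\C^c$ by (\ref{rigid})(a), and therefore on all of $\C$ by compact generation. Now apply Lemma~\ref{lem:isos}.

For the last assertion, if $\Gamma M\in\thick(\Gamma(\C^c))$, then $f^*\Gamma\simeq f^*$ gives $f^*M\in\thick(f^*(\C^c))\subseteq\D^c$, which is (4).
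\end{proof}

\begin{thm}[{cf.\ \cite[Theorem 4.22]{PW}}]\label{thm:duality}
If $f^*M$ is rigid, then
\[
f^!X\otimes f^*M\simeq f^!(X\otimes M),
\]
naturally in $X\in\C$ and in $M$. In particular, $\omega_f\otimes f^*M\simeq f^!M$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:rigid}, $\Gamma M$ is rigid in $\Gamma\C$. Let $M^\vee$ be its dual there. Applying (\ref{rigid})(c) to $f^*\colon\Gamma\C\to\D$ gives $f^*M^\vee\simeq D(f^*M)$. For $Y\in\D$, the object $f_*Y$ is torsion by Lemma~\ref{lem:isos}, so
\begin{align*}
\Hom(Y,f^!X\otimes f^*M)
&\simeq\Hom(Y\otimes f^*M^\vee,f^!X) &&\text{by (\ref{rigid})(b) in $\D$}\\
&\simeq\Hom(f_*Y\otimes M^\vee,X) &&\text{by $f_*\dashv f^!$ and \eqref{projection}}\\
&\simeq\Hom(f_*Y\otimes M^\vee,\Gamma X) &&\text{as $f_*Y\otimes M^\vee$ is torsion}\\
&\simeq\Hom(f_*Y,\Gamma X\otimes\Gamma M) &&\text{by (\ref{rigid})(b) in $\Gamma\C$}\\
&\simeq\Hom(f_*Y,X\otimes M) &&\text{as $\Gamma X\otimes\Gamma M\simeq\Gamma(X\otimes M)$}\\
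&\simeq\Hom(Y,f^!(X\otimes M)) &&\text{by $f_*\dashv f^!$.}
\end{align*}
Every step is natural in $Y$, $X$ and $M$, so the Yoneda lemma gives the first claim. The second is the case $X=\1_\C$.
\end{proof}

\section{Applications and examples}\label{sec:applications}

The proofs are now complete. In this section we record two consequences which need little further work.

\subsection{Invertible torsion objects}
Recall that an object $M$ of a closed symmetric monoidal category is invertible if and only if $\ev_M$ is an isomorphism, and that it is then rigid.

\begin{cor}[{cf.\ \cite[Theorem 5.8]{PW}}]\label{cor:invertible}
For $M\in\C$, these conditions are equivalent:
\begin{enumerate}
\item $f^*(\ev_M)$ is an isomorphism;
\item $\Gamma M$ is invertible in $\Gamma\C$;
\item $\Lambda M$ is invertible in $\Lambda\C$;
\item $f^*M$ is invertible in $\D$.
\end{enumerate}
\end{cor}

\begin{proof}
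By (\ref{closed}) we have $\Gamma(\ev_M)=\ev_{\Gamma M}$, so (1) $\Leftrightarrow$ (2) by Lemma~\ref{lem:isos}. The implications (2) $\Leftrightarrow$ (3) and (2) $\Rightarrow$ (4) hold because strong monoidal functors preserve invertible objects. Assume (4). Then $\Gamma M$ is rigid by Theorem~\ref{thm:rigid}, so (\ref{rigid})(c) identifies $f^*(\ev_M)\simeq f^*(\ev_{\Gamma M})$ with the isomorphism $\ev_{f^*M}$. This is (1).
\end{proof}

\subsection{Beyond proxy-smallness}
The class $\mathcal S$ in Lemma~\ref{lem:descent} is closed under tensoring with all objects, not only the compact ones. This allows more general witnesses.

\begin{cor}\label{cor:weaker}
Let $f^*\colon\C\to\D$ be a geometric functor and $A=f_*\1_\D$. Theorems~\ref{thm:rigid} and~\ref{thm:duality} and Corollary~\ref{cor:invertible} hold for any set $\W\subseteq\C^c$ such that
\[
\W\subseteq\thick\{A\otimes X\mid X\in\C\}\quad\text{and}\quad A\in\Loct(\W).
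\]
\end{cor}

\begin{proof}
Proxy-smallness was used only to know that $\Loct(\W)=\Loct(A)$ and that $\W\subseteq\mathcal S$ in Lemma~\ref{lem:descent}. Both follow from the displayed conditions.
\end{proof}

\begin{rem}
The set $\W=\{\1_\C\}$ satisfies these conditions exactly when $A$ is descendable in the sense of \cite{Mathew}. Then $\Gamma$ is the identity, and Theorem~\ref{thm:rigid} says that $f^*$ reflects compactness. So Corollary~\ref{cor:weaker} contains both that descent statement and the theorem of Peirce--Williamson.
\end{rem}

\begin{ex}
The hypothesis of Corollary~\ref{cor:weaker} is strictly weaker than proxy-smallness. Let $f^*$ be extension of scalars along $R=\Z_{(p)}\to\Z_p$, so that $A=\Z_p$. The quotient $V=A/R$ is a nonzero $\Q$-vector space, so the injection $V\to A\otimes_RV$ splits. The triangle $R\to A\to V$ then shows that $\W=\{R\}$ satisfies the hypothesis.

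On the other hand, $\mathrm{RHom}_R(\Q,-)$ vanishes on $A$, and hence on $\thick_\otimes(A)=\thick(A)$. It does not vanish on $R$, since $\mathrm{Ext}^1_R(\Q,R)\simeq\Hom_R(\Q,V)\neq0$. A perfect complex over $R$ is a finite sum of shifts of $R$ and of modules $R/p^n$, so every compact object of $\thick_\otimes(A)$ is killed by $\Q\otimes_R-$. As $\Q\otimes_RA\neq0$, the functor $f^*$ is not proxy-small.
\end{ex}

\end{document}
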